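# Bohm-Aharonov strings in holes of arbitrary shape and spectral boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Dirac field and any finite number of flux strings, each enclosed in a hole of arbitrary smooth shape that carries spectral boundary conditions. Conformal welding gives the local Green function in closed form. As the holes shrink, the Hamiltonian converges in the norm resolvent sense to the extension of minimal irregularity. The rate is optimal, and the estimate is uniform in the shapes and in the number of strings. Vanishing diameter suffices for all shapes if and only if the reduced flux is not half an odd integer. At such a flux we construct holes that trap spurious states, and show that vanishing perimeter suffices. In a bounded region we also find the leading shift of the energy levels.

## 1. Setting of the problem

We work in a plane transverse to $N$ parallel strings, with $z=x+iy$ and a real potential $A=A_z\,dz+A_{\bar z}\,d\bar z$. For one polarization the massless Hamiltonian is
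$$
H=\begin{pmatrix}0&L^\dagger\\ L&0\end{pmatrix},\qquad L=2i(\bar\partial-iA_{\bar z}),\qquad L^\dagger=2i(\partial-iA_z),\qquad \Psi=\begin{pmatrix}\varphi\\ \chi\end{pmatrix}. \tag{1}
$$
The field lives in $X$, which is either the plane or a smooth bounded region with a fixed self-adjoint elliptic condition on $\partial X$. The strings sit at points $a_j$. The discs $D_j=\{|z-a_j|<d_j\}$, with $d_j\le1$, have disjoint closures contained in $X$. The potential $A^0$ of the strings equals $\kappa_j\,d\theta_j$ in $D_j$, where $\theta_j=\arg(z-a_j)$, and is smooth but otherwise arbitrary elsewhere.

When discussing one string we drop $j$ and put $a=0$. We write
$$
\kappa=k+\beta,\qquad k\in\mathbb Z,\qquad b=|\beta|\le\tfrac12 .
$$
For $b=\frac12$ either sign of $\beta$ may be chosen. Beneventano, De Francia and Santangelo [1] take $\beta=-\frac12$ for this polarization.

**Point strings.** In $D$, set $P_0=e^{ik\theta}|z|^{-\beta}$, $Q_0=e^{-ik\theta}|z|^{\beta}$, and write $\varphi=P_0U$, $\bar\chi=Q_0V$. Away from the origin,
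$$
2i\,\bar\partial U=P_0^{-1}L\varphi,\qquad -2i\,\bar\partial V=Q_0^{-1}\,\overline{L^\dagger\chi}. \tag{2}
$$
Let $H_0$ act on those $\Psi$ with $\Psi,H\Psi\in L^2$ that obey the condition on $\partial X$ and satisfy (2) as distributions in the whole of each disc. This forbids poles in $U$ and $V$, and leaves $|z|^{-b}$ as the worst power at the string. Thus $H_0$ is the extension of minimal irregularity found in [1] (see also [2,3]).

It is self-adjoint. Near a string, symmetry follows from (9) below and the boundedness of $T_0$ (Lemma 2). Testing the adjoint against smooth $U,V$ gives back (2). The local pieces are joined by cut-off functions, as in [3].

**Holes.** Now remove compact sets $K_j$, bounded by smooth Jordan curves $\Gamma_j$ of length $\ell_j$, with
$$
K_j\subset\{|z-a_j|\le\varepsilon_j\},\qquad \varepsilon_j\le d_j/40 .
$$
On what remains, we use a smooth potential $A$ that is closed in each $D_j\setminus K_j$ and equals $A^0$ outside the discs of radii $\varepsilon_j$. If $a_j$ is interior to $K_j$, one simply takes $A=A^0$.

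Let $\gamma(s)$ be the counterclockwise arc length parametrization of $\Gamma$, and $\nu=-i\gamma'$ the normal. The boundary operator ${\rm B}=-i\partial_s-A_s$ acts on antiperiodic functions. Call its eigenfunctions $e_n$, with eigenvalues $\lambda_n=2\pi(n+\frac12-\beta)/\ell$. The spectral condition of Atiyah, Patodi and Singer [4] is
$$
\nu^{1/2}\varphi\in\overline{\rm span}\{e_n:n\ge0\},\qquad \nu^{-1/2}\chi\in\overline{\rm span}\{e_n:n<0\}. \tag{3}
$$
For a circle centred at the string this is the condition of [1]. It defines a self-adjoint operator $H_K$, whose domain consists of spinors that are $H^1$ up to the boundary [5]. We extend these spinors by zero into the holes.

**Welding.** We use the classical welding theorem in its smooth form (see Theorem 3.1 of [6]). There are conformal maps $f$, of the exterior of $K$, and $g$, of the unit disc, onto the two sides of a smooth Jordan curve. They are diffeomorphisms up to the boundary, and are uniquely fixed by
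$$
f(\gamma(s))=g(\xi),\quad \xi=e^{2\pi is/\ell},\qquad f(z)=z-p+O(1/z),\qquad g(0)=0 . \tag{4}
$$
We call $p$ the *centre* of the hole. It does not depend on the flux. If $K$ has a rotational symmetry, uniqueness shows that $p$ is its fixed point.

The form $A-\beta\,d\arg f$ is closed and has circulation $2\pi k$. It therefore equals $d\omega$, with $e^{i\omega}$ single valued, and we may take $\omega=k\theta+\beta\arg(z/f)$ for $|z|>\varepsilon$. Define
$$
P=e^{i\omega}|f|^{-\beta}(f')^{1/2},\qquad Q=e^{-i\omega}|f|^{\beta}(f')^{1/2}. \tag{5}
$$
Then $PQ=f'$, and for $|z|>\varepsilon$
$$
P=P_0\,(z/f)^{\beta}(f')^{1/2},\qquad Q=Q_0\,(z/f)^{-\beta}(f')^{1/2}. \tag{6}
$$
Writing $\varphi=P\cdot U\circ f$ and $\bar\chi=Q\cdot V\circ f$, we get
$$
L\varphi=2iP\,\overline{f'}\,(\bar\partial U)\circ f,\qquad \overline{L^\dagger\chi}=-2iQ\,\overline{f'}\,(\bar\partial V)\circ f . \tag{7}
$$

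On $\Gamma$ we have $e_n=e^{i(\omega+\beta\arg f)}\xi^{\,n+1/2-\beta}$, and differentiating (4) gives $\nu f'=(2\pi/\ell)\,\xi g'$. Hence, up to nonzero constants,
$$
\nu^{1/2}\varphi=e_0\,(g/\xi)^{-\beta}(g')^{1/2}\,U\circ g,\qquad 
\overline{\nu^{-1/2}\chi}=\overline{e_{-1}}\,(g/\xi)^{\beta}(g')^{1/2}\,V\circ g . \tag{8}
$$
Both $g/\xi$ and $g'$ are holomorphic and nonzero in the unit disc. So *condition (3) says exactly that $U$ and $V$ extend holomorphically to the image of $g$.* For circular holes, this filling in is the device used by Fialová [7].

If $\Psi$ is in the domain and is supported in $D$, the extended $U$ and $V$ are compactly supported $H^1$ functions in the plane. The Cauchy-Pompeiu formula and (7) give
$$
\varphi=T_KL\varphi,\qquad \chi=T_K^*L^\dagger\chi,\qquad T_K(z,w)=\frac1{2\pi i}\,\frac{P(z)\,Q(w)}{f(z)-f(w)} . \tag{9}
$$
We regard $T_K$ as an operator in $L^2(D)$, whose kernel vanishes when $z$ or $w$ lies in $K$. By (2), the same formulas hold for $H_0$, with a kernel $T_0$ built from $P_0$, $Q_0$ and $f(z)=z$. For zero flux, (9) is the familiar Cauchy kernel for half-differentials; its relation to welding is discussed in [8].

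## 2. Boundary conditions at the strings

A point string of noninteger flux admits a one-parameter family of self-adjoint extensions [9], and different regularizations select different members. Tubes of finite radius were treated by Hagen [10], and Tamura [11] proved norm resolvent convergence for shrinking smooth fields. The resulting extension is not periodic in the flux. The minimally irregular one [12] is periodic. In [1] it was obtained from (3) by separating variables around one circular hole and taking the limit in each angular channel.

Later work on small holes has kept them round. Fialová [7] counts zero modes for several circular holes under (3), and mentions the limit of zero radius without treating it. In the absence of flux, Maalaoui [13] obtains estimates uniform in the radius for geodesic balls with spectral conditions. Qiu, Shi and Wu [14] find eigenvalue asymptotics for round tubes with a local chiral condition, also without flux. We know of no proof of operator convergence for the prescription of [1], even for a circle.

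Let $\mathcal R_0=(H_0-i)^{-1}$ and $\mathcal R_K=(H_K-i)^{-1}$, the latter extended by zero on the holes. For each hole put
$$
\rho=\Big(\int_1^{d/\varepsilon}t^{2b-1}dt\Big)^{1/2}\ge1,\qquad 
\Lambda=\min\Big\{(1-2b)^{-1/2},\ 1+\frac{\ell}{\varepsilon}\Big\}\ge1 .
$$
Throughout this section $c$ and $C$ are positive absolute constants, and $|K|$ denotes area.

**Theorem 1.** *For any number of strings, any fluxes and any shapes,*
$$
c\,\max_j\,|K_j|^{1/2}\rho_j\ \le\ \|\mathcal R_K-\mathcal R_0\|\ \le\ 
C\,\max_j\Big[\frac{\Lambda_j\varepsilon_j\rho_j}{d_j}+\frac{b_j|p_j-a_j|}{d_j^2}+\frac{\varepsilon_j^2}{d_j^3}\Big]. \tag{10}
$$

We will see that $|p-a|\le2\varepsilon$. Consider fixed strings, with $a_j\in K_j$.

- If $b<\frac12$, convergence holds uniformly over all shapes as the diameter tends to zero.
- For any flux, it holds uniformly as the perimeter tends to zero. Take $\varepsilon=\ell$, so that $\Lambda\le2$.
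- For the dilates of any fixed shape the two sides of (10) have the same order. The exact rate is $\varepsilon^{1-b}$, or $\varepsilon|\log\varepsilon|^{1/2}$ for integer flux.

The strings may also become dense. Since $\varepsilon\rho/d\le(\varepsilon/d)^{1/2}$, for bounded $\Lambda$ the difference tends to zero if $\varepsilon=o(d^2)$. When each string sits at the centre of its hole, $\varepsilon=o(d^{3/2})$ is enough.

The proof rests on the fact that univalent functions obey estimates which do not depend on the shape. Suppose $K\subset\{|z-q|\le r\}$. By the area theorem [15],
$$
f(z)=z-p+\sum_{n\ge1}c_n(z-q)^{-n},\qquad |c_n|\le r^{n+1},
$$
and every value omitted by $f$ on $|z-q|>r$ lies within $2r$ of $q-p$. The value $0$ is omitted, so
$$
\begin{gathered}
|p-q|\le2r,\qquad |f(z)|\le4r\quad(|z-q|\le r),\\
|f(z)-(z-q)|\le3r,\qquad |f'(z)-1|\le\tfrac19\qquad(|z-q|\ge4r).
\end{gathered} \tag{11}
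$$
Write $I=\{|z|<40\varepsilon\}\setminus K$ and $\mu=|f'/f|$.

**Lemma 1.** $\displaystyle\int_I\mu\,d^2z\le C(\varepsilon+\ell)$.

*Proof.* Take $q\in K$ and $\delta={\rm diam}\,K\le\ell/2$. By (11), $\mu\le5/|z-q|$ for $|z-q|\ge4\delta$, and this part of $I$ contributes at most $C\varepsilon$.

On the rest, $r_0\le|f|\le16\delta$, where $r_0$ is the distance from $0$ to $f(\Gamma)$. The Cauchy-Schwarz inequality and the change of variable $\zeta=f(z)$ bound its contribution by $C\delta\,[\log(16\delta/r_0)]^{1/2}$. We estimate the logarithm by a length-area argument.

Define $\Pi$ on $\mathbb C\setminus\{0\}$ by $\Pi=f^{-1}$ on the image of $f$, and by $\Pi(g(\xi))=\gamma(\ell\arg\xi/2\pi)$ for $0<|\xi|\le1$. This map is locally Lipschitz and avoids the interior of $K$. By homotopy from large $r$, it sends every circle $|\zeta|=r$ to a loop that winds once around each interior point of $K$. Such a loop has length at least $2\delta$. Applying Cauchy-Schwarz on each circle,
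$$
\frac{2\delta^2}{\pi}\log\frac{16\delta}{r_0}\le\int_{r_0<|\zeta|<16\delta}\|d\Pi\|^2\,d^2\zeta .
$$
The part of this integral in the image of $f$ is an area, at most $\pi(19\delta)^2$ by (11). For $|\xi|\le\frac1{10}$, Koebe's growth and one-quarter theorems give $|g(\xi)|\le\frac{10}{81}|g'(0)|<r_0$. So the remaining part is at most
$$
\Big(\frac{\ell}{2\pi}\Big)^2\int_{1/10<|\xi|<1}|\xi|^{-2}d^2\xi .
$$
Thus $\delta^2\log(16\delta/r_0)\le C\ell^2$. ∎

**Lemma 2.** *Let $S=\{d/2\le|z|<d\}$. In $L^2(D)$,*
$$
\|T_K-T_0\|\le C\Lambda\varepsilon\rho,\qquad \|1_S(T_K-T_0)1_S\|\le C\Big(b|p|+\frac{\varepsilon^2}d\Big),\qquad \|T_0\|\le Cd .
$$

*Proof.* Three regions cover $D\times D$.

*(i) Both points far from the hole: $|z|,|w|\ge8\varepsilon$.* By (6),
$$
\frac{T_K}{T_0}=Z:=\Big(\frac{z}{f(z)}\Big)^{\beta}\Big(\frac{f(w)}{w}\Big)^{\beta}f'(z)^{1/2}f'(w)^{1/2}\,\frac{z-w}{f(z)-f(w)} .
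$$
Put $x=\varepsilon/z$ and $y=\varepsilon/w$. For $|x|,|y|\le\frac14$, the bound on $c_n$ shows that the difference quotient of $f$ is within $\frac19$ of $1$. Together with (11), this makes $Z$ holomorphic and bounded by $C$ on that bidisc. Moreover, $Z=1$ for $x=y$, and the linear term of $Z$ at the origin is $\beta p\,(x-y)/\varepsilon$. Cauchy's estimates then give
$$
\frac{Z-1}{x-y}=\frac{\beta p}{\varepsilon}+O(|x|+|y|)\qquad\text{for }|x|,|y|\le\tfrac18 .
$$
Since $(x-y)/(z-w)=-\varepsilon/(zw)$,
$$
|T_K-T_0|\le C|z|^{-1-\beta}|w|^{-1+\beta}\Big(b|p|+\frac{\varepsilon^2}{|z|}+\frac{\varepsilon^2}{|w|}\Big). \tag{12}
$$
The Hilbert-Schmidt norm of (12) on $S\times S$ gives the second assertion. For the first, scale $\varepsilon$ to $1$ and use $|p|\le2$. Over $1<|z|<d$,
$$
\int|z|^{2b-2}d^2z=2\pi\rho^2,\qquad \int|z|^{-2b-2}d^2z\le\min\{\pi/b,\,2\pi\rho^2\},\qquad \int|z|^{\pm2b-4}d^2z\le C .
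$$
Hence the Hilbert-Schmidt norm on the whole region is at most $C\varepsilon\rho$.

In the other two regions we estimate $T_K$ and $T_0$ separately. The argument for $T_K$ applies to $T_0$ with $\Lambda=1$, because $\int|z|^{-1}d^2z\le C\varepsilon$ over $|z|<40\varepsilon$.

*(ii) One point near, one far: $|z|<8\varepsilon$, $|w|\ge40\varepsilon$.* By (11), $|f(z)-f(w)|\ge|w|/8$, so $|T_K|\le C|P(z)|\,|w|^{\beta-1}$. We claim that
$$
\int_I|P|^2d^2z=\int_I|f|^{-2\beta}|f'|\,d^2z\le C\Lambda\,\varepsilon^{2-2\beta}.
$$
Indeed, $|f|\le160\varepsilon$ on $I$. Cauchy-Schwarz bounds the integral by
$$
|I|^{1/2}\Big(\int_{|\zeta|<160\varepsilon}|\zeta|^{-4\beta}d^2\zeta\Big)^{1/2}\le C(1-2b)^{-1/2}\varepsilon^{2-2\beta}.
$$
Alternatively, the integrand is $|f|^{1-2\beta}\mu$, and Lemma 1 gives the bound $C\varepsilon^{1-2\beta}(\varepsilon+\ell)$. This proves the claim.

The Hilbert-Schmidt norm in this region is therefore at most $C\Lambda^{1/2}\varepsilon\rho$. The case with $z$ and $w$ interchanged follows with $Q$ and $-\beta$ in place of $P$ and $\beta$.

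*(iii) Both points near: $z,w\in I$.* Put $t=\log|f(z)|$ and $t'=\log|f(w)|$. Distinguishing whether or not $|t-t'|\le\log2$, we find
$$
|T_K|\le C\,\frac{|f'(z)f'(w)|^{1/2}}{|f(z)-f(w)|}+C\,\mu(z)^{1/2}\mu(w)^{1/2}e^{-(1/2-b)|t-t'|}. \tag{13}
$$

For the first term we use conformal invariance, as in Lott's eigenvalue bound [16]. Pair it with $h_1,h_2\in L^2(I)$ and pass to $\zeta=f(z)$. The kernel becomes $|\zeta-\zeta'|^{-1}$, and $h_i$ becomes $h_i|f'|^{-3/2}$, which has the same $L^{4/3}$ norm. The Hardy-Littlewood-Sobolev and Hölder inequalities bound the pairing by
$$
C\|h_1\|_{4/3}\|h_2\|_{4/3}\le C|I|^{1/2}\|h_1\|_2\|h_2\|_2 .
$$

The squared Hilbert-Schmidt norm of the second term is
$$
C\iint\mu(z)\mu(w)\,e^{-(1-2b)|t-t'|}\,d^2z\,d^2w .
$$
By Lemma 1 it is at most $C(\varepsilon+\ell)^2$. On the cylinder $\log f=t+i\vartheta$ we have $\mu\,d^2z=\mu^{-1}dt\,d\vartheta$ and $\int\mu^{-2}dt\,d\vartheta=|I|$. So Young's inequality also bounds it by $C|I|/(1-2b)$.

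Region (iii) thus contributes at most $C\Lambda\varepsilon$, and the first assertion follows. The same argument, with $f(z)=z$ and $D$ in place of $I$, gives $\|T_0\|\le Cd$. ∎

*Proof of Theorem 1.* Take $F,G\in L^2(X)$, and put $\Psi=\mathcal R_KF$, $\Phi=\mathcal R_0^*G$. Then
$$
\langle G,(\mathcal R_K-\mathcal R_0)F\rangle=\Omega(\Phi,\Psi)-\sum_j\langle\Phi,1_{K_j}F\rangle,\qquad 
\Omega(\Phi,\Psi)=\langle H_0\Phi,\Psi\rangle-\langle\Phi,H_K\Psi\rangle .
$$
Choose $0\le\eta_j\le1$ supported in $D_j$, equal to $1$ for $|z-a_j|\le d_j/2$, with $|\nabla\eta_j|\le4/d_j$. A spinor in either domain that vanishes on all these smaller discs belongs to both domains, and the two operators agree on it. By symmetry of the operators,
$$
\Omega(\Phi,\Psi)=\sum_j\Omega(\eta_j\Phi,\eta_j\Psi).
$$

Fix $j$, and let $\mathcal T_K=\begin{pmatrix}0&T_K\\T_K^*&0\end{pmatrix}$, with $\mathcal T_0$ defined likewise. By (9), $\eta\Psi=\mathcal T_KH_K\eta\Psi$ and $\eta\Phi=\mathcal T_0H_0\eta\Phi$. Since $1_K\mathcal T_K=0$,
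$$
\Omega(\eta\Phi,\eta\Psi)=\langle H_0\eta\Phi,(\mathcal T_K-\mathcal T_0)H_K\eta\Psi\rangle,\qquad 
1_K\Phi=-1_K(\mathcal T_K-\mathcal T_0)H_0\eta\Phi .
$$
Now $H\eta=\eta H+[H,\eta]$, and the commutator is supported in $S$ and bounded by $4/d$. Let $n_j$ denote the graph norm restricted to $D_j$, and $\Delta_j$ the bracket in (10). Lemma 2 and $d_j\le1$ give
$$
|\Omega(\eta_j\Phi,\eta_j\Psi)|\le C\Delta_j\,n_j(\Phi)\,n_j(\Psi),\qquad \|1_{K_j}\Phi\|\le C\Delta_j\,n_j(\Phi).
$$
The discs are disjoint, so $\sum_j n_j(\Phi)^2\le\|G\|^2$ and $\sum_j n_j(\Psi)^2\le\|F\|^2$. Cauchy-Schwarz in $j$ gives the upper bound.

For the lower bound, note that $\|\mathcal R_K-\mathcal R_0\|\ge\|1_{K_j}\mathcal R_0\|$. Suppose $\beta=b$; for $\beta=-b$ use the lower component instead. Take $\Phi=(P_0U,0)$, with
$$
U=\int_{\max(|z|,\varepsilon)}^d t^{2b-1}dt\quad\text{in }D,\qquad U=0\quad\text{outside}.
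$$
Then $\|H_0\Phi\|^2=2\pi\varepsilon^{2b}\rho^2$, and $\|\Phi\|\le C\|H_0\Phi\|$ by Lemma 2. On $K$ we have $|\Phi|\ge\varepsilon^b\rho^2$. Hence $\|1_K\Phi\|\ge c|K|^{1/2}\rho\,\|(H_0-i)\Phi\|$. ∎

The upper bound carries over to massive fields in four-dimensional Minkowski space, with $X=\mathbb C$ and (3) imposed on both polarizations. At fixed longitudinal momentum the Hamiltonian splits into $H\pm\mu_0\sigma_3$, where $\mu_0^2$ is the sum of the squared mass and the squared momentum. Put $t^2=1+\mu_0^2$. Since $\sigma_3$ anticommutes with $H_K$ and $H_0$,
$$
(H\pm\mu_0\sigma_3-i)^{-1}=(H\pm\mu_0\sigma_3+i)(H^2+t^2)^{-1}.
$$
The right side is a combination of $(H-it)^{-1}$ and $(H+it)^{-1}$ with coefficients of norm at most one. The proof above applies unchanged to these resolvents. So the bound is uniform in the mass and in the momentum.

We now show that, for $b=\frac12$, the perimeter cannot be dropped from (10).

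**Theorem 2.** *Consider one string with $b=\frac12$. There are smooth holes $K_n$ containing it, with ${\rm diam}\,K_n\to0$, and normalized spinors $\Psi_n$ in the domains of $H_{K_n}$, which concentrate at the string and satisfy $\|H_{K_n}\Psi_n\|\to0$. Moreover, $\liminf\|\mathcal R_{K_n}-\mathcal R_0\|\ge1$.*

*Proof.* Take $\Psi=(\eta P,0)$ if $\beta=\frac12$, and $\Psi=(0,\eta\bar Q)$ if $\beta=-\frac12$. By (8), $\Psi$ satisfies (3), and $|\Psi|^2=\eta^2\mu$. By (7) and (11), both $\|H_K\Psi\|$ and the norm of $\Psi$ in $|z|>4\varepsilon$ are bounded independently of the hole.

It is therefore enough to find, for any $\varepsilon$ and $l_0$, a hole in $|z|<\varepsilon$ with
$$
\int_{\{|z|<\varepsilon\}\setminus K}\mu\,d^2z>l_0 . \tag{14}
$$
Indeed, let $\varepsilon\to0$ and $l_0\to\infty$, and normalize. Then $\mathcal R_{K_n}\Psi_n=i\Psi_n+o(1)$. On the other hand $\mathcal R_0\Psi_n\to0$, since Theorem 1 for round holes shows that $\|\mathcal R_01_{\{|z|<4\varepsilon\}}\|\to0$.

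We first achieve (14) with a parametrization other than arc length. Take a smooth hole $K_*$ in $|z|<\varepsilon$, with $0$ in its interior and a thin spiral channel cut into it. Choose the channel so long that every exterior curve from a point $q$ at its end to $|z|=\varepsilon$ has length at least $l_0$.

Let $f_1(z)=z+O(1)$ map the exterior of $K_*$ conformally onto the exterior of a disc centred at $0$. The outward rays from $f_1(q)$ fill an angle $\pi$, and their preimages are curves of the above kind. Polar coordinates about $f_1(q)$ give
$$
\int_{\{|z|<\varepsilon\}\setminus K_*}\frac{|f_1'|}{|f_1-f_1(q)|}\,d^2z\ge\pi l_0 .
$$
By Fatou's lemma, we can fix $t<1$ close to $1$ and a compact set $Y\subset\{|z|<\varepsilon\}\setminus K_*$ such that $f_*=f_1-tf_1(q)$ satisfies $\int_Y|f_*'/f_*|>2l_0$. Let $g_*$ be a Möbius map of the unit disc onto the disc omitted by $f_*$, with $g_*(0)=0$. The pair $f_*,g_*$ welds along the parametrization
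$$
\gamma_*(x)=f_*^{-1}(g_*(e^{ix})),\qquad x\in\mathbb R/2\pi\mathbb Z .
$$

Next we corrugate the boundary, so that $x$ becomes nearly proportional to arc length. Choose a smooth $h>0$ such that
$$
\int_0^{2\pi}\big(|\gamma_*'(x)|^2+h(x)^2\cos^2y\big)^{1/2}dy
$$
is independent of $x$. This is possible by the implicit function theorem, for any sufficiently large value of the integral. Let $K^{(n)}$ be bounded by $\gamma_n=\gamma_*+n^{-1}h\sin(nx)\,\nu_*$, where $\nu_*$ is the unit normal. Its speed is $(|\gamma_*'|^2+h^2\cos^2nx)^{1/2}+O(1/n)$. So its arc length $s_n(x)$, normalized to total $2\pi$, is uniformly bi-Lipschitz and tends uniformly to $x$.

Fix a smooth, compactly supported $\psi$ with $0\le\psi\le1$, $\psi(0)=1$ and $\sup h\,\sup|\psi'|\le\frac12$. Put $t_n=n^{-1}+\sup|s_n-x|$. In normal coordinates $(x,y)$ about $\gamma_*$, and in the unit disc, define
$$
\Theta_n(x,y)=\big(x,\;y+n^{-1}h(x)\sin(nx)\,\psi(ny)\big),\qquad 
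\Sigma_n(re^{ix})=r\,e^{i[x+(s_n(x)-x)\psi((1-r)/t_n)]}.
$$
These maps are uniformly bi-Lipschitz. They are the identity outside collars that shrink to $\gamma_*$ and to the unit circle.

Let $f_n,g_n$ be the maps (4) for $K^{(n)}$. The maps $f_n\Theta_nf_*^{-1}$ and $g_n\Sigma_ng_*^{-1}$ agree on the circle that separates their domains. Together they form uniformly quasiconformal maps $\Xi_n$ of the plane. They fix $0$, and by (11) they satisfy $\Xi_n(\zeta)=\zeta+O(1)$ at infinity, uniformly in $n$.

Such a family is compact [17]. Any limit is quasiconformal and is conformal off a circle. It is therefore conformal everywhere, and the normalization makes it the identity. Thus $f_n\to f_*$ uniformly near $Y$, and $K^{(n)}$ satisfies (14) for large $n$. ∎

## 3. The spectrum in a bounded region

From here on $X$ is bounded and the strings are fixed. Each $\mathcal R_K$ is compact, and by Theorem 1 so is $\mathcal R_0$. Whenever the right side of (10) tends to zero, the eigenvalues converge with their multiplicities.

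Suppose that the condition on $\partial X$ is also spectral, so that $\sigma_3$ anticommutes with both Hamiltonians. The spectra are then symmetric, and the vacuum fermionic number is $-\frac12(n_+-n_-)$, where $n_\pm$ count the zero modes of each chirality [18]. The integer $n_+-n_-$ is the trace of $\sigma_3$ on the spectral subspace of a small interval about zero. These subspaces converge in norm, so small holes leave it unchanged.

In the disc of [1], the point string has a gap about zero. This gap survives for all holes with small right side in (10). The holes of Theorem 2, by contrast, produce levels that tend to zero inside it.

For holes of fixed shape we can find the leading correction to the levels. Assume that no flux is an integer, and let $K_j=a_j+\varepsilon\hat K_j$, where $\hat K_j$ is fixed and has centre $p=0$. Constants may now depend on the strings and on the shapes.

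Let $\hat f_j$ be the map (4) for $\hat K_j$. Put $m_j=|(\hat f_j^{-1})'|$ on the image of $\hat f_j$, and $m_j=0$ elsewhere. Then $|1-m_j|\le C\min(1,|\zeta|^{-2})$, so
$$
M_j=\int_{\mathbb C}\big(1-m_j(\zeta)\big)\,|\zeta|^{-2b_j}\,d^2\zeta \tag{15}
$$
converges absolutely. For the unit disc, $M=\pi/(1-b)$.

Let $\Phi_j^s=(P_0,0)$ if $\beta_j>0$, and $\Phi_j^s=(0,\bar Q_0)$ if $\beta_j<0$. Every $\Phi$ in the domain of $H_0$ has a singular coefficient $c_j(\Phi)$ such that
$$
|c_j(\Phi)|+\big\|\,|z-a_j|^{-1}\big(\Phi-c_j(\Phi)\Phi^s_j\big)\big\|_{L^2(|z-a_j|<d_j/2)}\le C\big(\|\Phi\|+\|H_0\Phi\|\big). \tag{16}
$$
To see this for $\beta=b$, apply (9) to $\eta\Phi$. In the upper component write
$$
\frac1{z-w}=-\frac1w+\frac{z}{w(z-w)}.
$$
The first term defines $c_j$, and is bounded because $|w|^{b-1}\in L^2(D)$. The remainder and the lower component, divided by $|z|$, are controlled by the kernel $|z|^{-b}|w|^{b-1}/|z-w|$ and its transpose. These are bounded in $L^2$ for $0<b<1$, by Schur's test with weight $1/|z|$. For $\beta=-b$ the components change roles.

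**Theorem 3.** *Let $E$ be an eigenvalue of $H_0$ of multiplicity $n$, and let $b=\max_jb_j$. Let $\tau_1,\dots,\tau_n$ be the eigenvalues of the Hermitian form*
$$
\sum_{j:\,b_j=b}M_j\,|c_j(\Phi)|^2
$$
*on its eigenspace. The $n$ eigenvalues of $H_K$ that tend to $E$ can be labelled so that*
$$
E_i(\varepsilon)=E+E\,\tau_i\,\varepsilon^{2-2b}+o(\varepsilon^{2-2b}). \tag{17}
$$

*Proof.* Let $W=1-m_j((z-a_j)/\varepsilon)$ for $|z-a_j|<d_j/4$, and $W=0$ outside these discs. Near a string $|W|\le C\min(1,\varepsilon^2/|z|^2)$. Hence
$$
\big\|W|z|^{-b_j}\big\|_2\le C\varepsilon^{1-b_j},\qquad \big\|W|z|^{1-b_j}\big\|_2\le C\varepsilon^{2-b_j},\qquad |Wz|\le C\varepsilon,\qquad |Wz^2|\le C\varepsilon^2 .
$$
By (16), for $\Phi$ and $u$ of unit graph norm,
$$
\|Wu\|\le C\varepsilon^{1-b},\qquad 
\langle\Phi,Wu\rangle=\sum_j\Big[M_j\,\overline{c_j(\Phi)}\,c_j(u)\,\varepsilon^{2-2b_j}+O(\varepsilon^{2-b_j})\Big]. \tag{18}
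$$

Let $\Psi$ be a normalized eigenfunction of $H_K$ with eigenvalue $E'\to E$. Near each hole take its extended functions $U,V$, and form
$$
u^j(\zeta)=\big(P_0(\zeta)U(\zeta),\ \overline{Q_0(\zeta)V(\zeta)}\big).
$$
This spinor satisfies (2). By (5) and (7),
$$
H_0u^j=E'\,m_j(\zeta/\varepsilon)\,u^j .
$$

On a fixed neighbourhood of the ring $d_j/4\le|z|\le d_j/2$, elliptic regularity bounds $\Psi$ in $C^2$. Because $p=0$, the functions $f-z$, $P/P_0-1$ and $Q/Q_0-1$ are $O(\varepsilon^2)$ there, together with their derivatives. So $u^j-\Psi=O(\varepsilon^2)$ in $C^1$ on the ring. Join $u^j$ to $\Psi$ across each ring with a cut-off function. The result $u$ lies in the domain of $H_0$, and
$$
H_0u=E'(1-W)u+O(\varepsilon^2)\qquad\text{in }L^2 . \tag{19}
$$

Do this for $n$ orthonormal eigenfunctions $\Psi_i$. The change of variable $\zeta=f(z)$ gives
$$
\langle u_i,(1-W)u_l\rangle=\delta_{il}+O(\varepsilon^2).
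$$
Since $1-W$ is nonnegative and bounded, $(1-W)u_i$ and $H_0u_i$ are bounded in $L^2$. The first estimate in (18) then shows that $u_i$ is bounded, and that $Wu_i\to0$. Thus $(H_0-E)u_i\to0$. Along a subsequence, the $u_i$ converge in graph norm to an orthonormal basis $\Phi_i$ of the eigenspace.

Pairing (19) with any $\Phi$ in this eigenspace gives
$$
(E_i-E)\langle\Phi,u_i\rangle=E_i\langle\Phi,Wu_i\rangle+O(\varepsilon^2).
$$
Divide by $\varepsilon^{2-2b}$ and use (16) and (18). For $E=0$ this gives (17) directly. For $E\ne0$, the choices $\Phi=\Phi_l$ show that the basis diagonalizes the form, and that $(E_i-E)/(E\varepsilon^{2-2b})$ tends to the corresponding eigenvalue. Every sequence $\varepsilon\to0$ has such a subsequence, so (17) follows. ∎

As an example, take the disc of radius $R$ of [1], with one string at its centre. Only the critical channel has $c\ne0$. Its levels are $E=\pm j_{-b,l}/R$, where $j_{-b,l}$ is the $l$-th positive zero of $J_{-b}$. Its radial functions are $J_{-b}(|E|r)$ and $J_{1-b}(|E|r)$, and normalizing them gives, for any shape of the hole,
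$$
\frac{E(\varepsilon)-E}{E}=\frac{M\,(|E|/2)^{-2b}}{2\pi R^2\,\Gamma(1-b)^2\,J_{1-b}(j_{-b,l})^2}\;\varepsilon^{2-2b}+o(\varepsilon^{2-2b}). \tag{20}
$$
For a round hole and $b=\frac12$, the leading term is $\varepsilon/R$. This agrees with the exact levels $\pm\pi(l-\frac12)/(R-\varepsilon)$ of that channel.

Finally, we note two limits of these results. We have shown (10) to be optimal in the size of the holes, but not in their separation. Also, norm resolvent convergence does not control the zeta function at the point that defines the Casimir energy, so we make no claim about the flux-dependent divergence found in [1].

## Bibliography

1. C. G. Beneventano, M. De Francia and E. M. Santangelo, *Dirac fields in a Bohm-Aharonov background and spectral boundary conditions*, hep-th/9811242; longer version, hep-th/9809081.
2. L. Erdős and V. Vougalter, Commun. Math. Phys. **225**, 399 (2002).
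3. M. Persson, *On the Dirac and Pauli operators with several Aharonov-Bohm solenoids*, math/0604066.
4. M. F. Atiyah, V. K. Patodi and I. M. Singer, Math. Proc. Camb. Phil. Soc. **77**, 43 (1975).
5. C. Bär and W. Ballmann, *Guide to elliptic boundary value problems for Dirac-type operators*, arXiv:1307.3021.
6. A. G. Henriques and J. E. Tener, *The Segal-Neretin semigroup of annuli*, arXiv:2410.05929.
7. M. Fialová, *Aharonov-Casher theorems for Dirac operators on manifolds with boundary and APS boundary condition*, arXiv:2304.13373.
8. D. Martino and Y. Wang, *Comparing the Möbius and the Loewner energy of a Jordan curve*, arXiv:2611.41436.
9. P. de Sousa Gerbert, Phys. Rev. D **40**, 1346 (1989).
10. C. R. Hagen, Phys. Rev. Lett. **64**, 503 (1990).
11. H. Tamura, J. Math. Phys. **44**, 2967 (2003).
12. Yu. A. Sitenko, Phys. Lett. B **387**, 334 (1996).
13. A. Maalaoui, *Multiplicity for the critical Dirac equation on punctured spin manifolds with spectral boundary conditions*, arXiv:2612.51157.
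14. Z. Qiu, P. Shi and R. Wu, *Asymptotics and convergence of weighted chiral Dirac eigenvalues under excision*, arXiv:2612.46758.
15. Ch. Pommerenke, *Univalent Functions* (Vandenhoeck & Ruprecht, 1975), Chapter 1.
16. J. Lott, Pacific J. Math. **125**, 117 (1986).
17. O. Lehto and K. I. Virtanen, *Quasiconformal Mappings in the Plane* (Springer, 1973).
18. A. J. Niemi and G. W. Semenoff, Phys. Rev. D **30**, 809 (1984).
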